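\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{\bf A short proof of global well-posedness for the two-dimensional
Zakharov system below the energy space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fang, Pecher and Zhong proved that the Zakharov system in the plane is globally
well-posed, with polynomial bounds, for wave data in $L^2$ and Schr\"odinger
data in $H^s$, $s>3/4$, whose mass lies below that of the ground state. We give
a short proof which needs neither the I-method nor a correction of the energy.
The Schr\"odinger datum is split into frequency pieces, and every piece is
evolved by the linear equation whose potential is the wave part of the true
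solution. The argument covers all $s>2/3$.
\end{abstract}

\section{Introduction}

We study the Cauchy problem for the Zakharov system
\begin{equation}\label{Z}
\left\{\begin{array}{l}
iu_t+\Delta u=nu,\\
n_{tt}-\Delta n=\Delta|u|^2,\\
(u,n,n_t)(0)=(u_0,n_0,n_1)
\end{array}\right.
\end{equation}
on $\R^2$, with $u$ complex and $n$ real. It goes back to \cite{Za} as a model
for Langmuir waves in a plasma, $u$ being the envelope of the electric field
and $n$ the fluctuation of the ion density. We restrict ourselves to the
Hamiltonian case, in which $n_1$ is the divergence of an $L^2$ vector field.
With $\Lambda=\sqrt{-\Delta}$ this says that $\Lambda^{-1}n_1\in L^2$.

On the line, global solutions exist for all data in
$L^2\times H^{-1/2}\times H^{-3/2}$, by Colliander, Holmer and Tzirakis
\cite{CHT}. In the plane, local well-posedness in $H^s\times L^2\times H^{-1}$,
$1/2\le s\le1$, is due to Ginibre, Tsutsumi and Velo \cite{GTV}. Let $Q$ be the
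ground state, the positive radial $H^1$ solution of $\Delta Q-Q+Q^3=0$. Under
the condition $\|u_0\|_{L^2}<\|Q\|_{L^2}$, smooth solutions and solutions of
finite energy are global \cite{AA,BC}. We prove the following statement about
data of infinite energy. The function spaces are defined below.

\begin{thm}\label{main}
Let $2/3<s<1$, let $(u_0,n_0,\Lambda^{-1}n_1)\in H^s\times L^2\times L^2$, and
suppose that $\|u_0\|_{L^2}<\|Q\|_{L^2}$. Let $b>1/2$ be sufficiently close to
$1/2$. Then for every $T>0$ problem \eqref{Z} has exactly one solution with
\begin{equation}\label{class}
(u,n,\Lambda^{-1}n_t)\in
X^{s,b}[0,T]\times\tilde X^{0,b}[0,T]\times\tilde X^{0,b}[0,T].
\end{equation}
This triple belongs to $C^0([0,T],H^s\times L^2\times L^2)$, and
\begin{equation}\label{growth}
\sup_{0\le t\le T}\big(\|u(t)\|_{H^s}+\|n(t)\|_{L^2}
+\|\Lambda^{-1}n_t(t)\|_{L^2}\big)
\lesssim(1+T)^{\frac{1-s}{\frac32s-1}+}.
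\end{equation}
\end{thm}

The theorem of Fang, Pecher and Zhong \cite{FPZ} is the same assertion for
$3/4<s<1$ with the exponent $\frac{1-s}{2s-3/2}+$. It is contained in
Theorem \ref{main}, because $\frac32s-1>2s-\frac32$. Their proof uses the
I-method of \cite{CKSTT} with a correction term in the modified energy. By
refining that scheme Pecher \cite{P2} reached $s>2/3$ and Kishimoto \cite{K}
reached $s>9/14$, and both admit rougher wave data as well. On the torus Wang
\cite{Wa} recently obtained $s>1/2$ with the help of quartic and quintic
corrections. So the range in Theorem \ref{main} is known, and our contribution
is the proof.

The idea is as follows. Once a solution $(u,n)$ is given, the first equation of
\eqref{Z} is linear in $u$. Let $v$ solve this linear equation with the low
frequency part of $u_0$ as datum. The energy $E$ of the pair $(v,n)$ obeys the
exact identity
\[
\frac{dE}{dt}=\int n_t\,\big(|v|^2-|u|^2\big)\,dx .
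\]
Thus it suffices to bound $\nabla(\phi\bar\psi)$ in $L^2_{t,x}$ for two
solutions $\phi,\psi$ of the linear equation. This one bilinear estimate is
applied twice. It shows that the high frequency pieces of $u$ keep their size
for a long time, and then that $E$ is almost constant. No multiplier bounds,
quadrilinear terms or resonance relations occur. We also do without the
modified local theory with nearly optimal lifespan on which
\cite{FPZ,P2,K,Wa} depend. Local well-posedness is needed only qualitatively,
in order to pass from smooth to rough data.

Several ingredients have a history. Splitting the datum by frequency is
Bourgain's idea \cite{B2}, and Pecher \cite{P1} applied it to \eqref{Z} on the
line. There the low part solves the nonlinear problem, and a smoothing estimate
is used to split again after each time step, whereas we split only once.
Treating $n$ as the potential of a linear equation is central in
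\cite{CHT,CHN}. The proof of Proposition \ref{high} follows the pattern of the
polynomial bounds for higher Sobolev norms in \cite{B1,CS}. In
Lemma \ref{bil} a Fourier restriction norm is recovered from an energy bound and
the equation, a device familiar from uniqueness proofs such as \cite{Zh}.

Section 2 contains the local theory and the bilinear estimate. In Section 3 we
control the high frequency pieces and the energy, and Section 4 completes the
proof.

The spaces $X^{m,b}$ and $X^{m,b}_\pm$ have the norms
\[
\|\langle\xi\rangle^m\langle\tau+|\xi|^2\rangle^b\hat f\|_{L^2_{\tau,\xi}}
\qquad\text{and}\qquad
\|\langle\xi\rangle^m\langle\tau\pm|\xi|\rangle^b\hat f\|_{L^2_{\tau,\xi}},
\]
where $\langle\xi\rangle^2=1+|\xi|^2$. Multiplication by a function in
$C_0^\infty(\R_t)$ is bounded on them. Their restrictions to $[0,T]$ carry the
quotient norms and embed into $C^0([0,T],H^m)$ if $b>1/2$. We put
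$\tilde X^{0,b}[0,T]=X^{0,b}_+[0,T]+X^{0,b}_-[0,T]$.

The letters $K,L,N$ stand for dyadic numbers $1,2,4,\dots$. Let $P_K$ be the
sharp Fourier projection to $K/2<|\xi|\le K$ if $K\ge2$, and to $|\xi|\le1$ if
$K=1$. We write $f_K=P_Kf$ and $P_{\le N}=\sum_{K\le N}P_K$. The exponent $a+$
stands for $a+\epsilon$ with arbitrary $\epsilon>0$. Constants hidden in
$\lesssim$ may depend on fixed exponents, and in \eqref{growth} and
Sections 3 and 4 also on the bounds $R,\kappa$ for the data in \eqref{data}.

Three classical inequalities will be used.

\begin{prop}\label{known}
\begin{enumerate}
\item (Strichartz estimate, see \cite{T}.) If $2\le r<\infty$ and
$\frac1q+\frac1r=\frac12$, then
\begin{equation}\label{str}
\|e^{it\Delta}f\|_{L^q_tL^r_x}\lesssim\|f\|_{L^2}.
\end{equation}
\item (Bourgain \cite{B2}.) If $L\le K$, then
\begin{equation}\label{bou}
\|e^{it\Delta}f_K\cdot e^{it\Delta}g_L\|_{L^2_{t,x}}
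\lesssim(L/K)^{1/2}\|f_K\|_{L^2}\|g_L\|_{L^2}.
\end{equation}
\item (Weinstein \cite{We}.) If $f\in H^1$, then
\begin{equation}\label{GN}
\|f\|_{L^4}^2\le\sqrt2\,\frac{\|f\|_{L^2}}{\|Q\|_{L^2}}\,\|\nabla f\|_{L^2}.
\end{equation}
\end{enumerate}
\end{prop}

\section{Local existence and a bilinear estimate}

In terms of $n_+=n+i\Lambda^{-1}n_t$, problem \eqref{Z} reads
\begin{equation}\label{Z1}
iu_t+\Delta u=nu,\qquad
i\partial_tn_+-\Lambda n_+=\Lambda|u|^2,\qquad n=\operatorname{Re}n_+,
\end{equation}
with data $u_0$ and $n_{+0}=n_0+i\Lambda^{-1}n_1$. The energy functional is
\[
H(f,n_+)=\|\nabla f\|_{L^2}^2+\tfrac12\|n_+\|_{L^2}^2+\int n|f|^2\,dx .
\]
Suppose that $\|f\|_{L^2}\le\kappa\|Q\|_{L^2}$ with $\kappa<1$. By \eqref{GN}
the integral has modulus at most
$\sqrt2\kappa\|n\|_{L^2}\|\nabla f\|_{L^2}
\le\kappa(\|\nabla f\|_{L^2}^2+\frac12\|n\|_{L^2}^2)$. Hence
\begin{equation}\label{coer}
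(1-\kappa)\big(\|\nabla f\|_{L^2}^2+\tfrac12\|n_+\|_{L^2}^2\big)
\le H(f,n_+)\le2\|\nabla f\|_{L^2}^2+\|n_+\|_{L^2}^2 .
\end{equation}

We quote two standard existence results. We shall need no information on the
size of $\delta$ in the first, and no bound for the solution in the second.

\begin{prop}\label{loc}
\begin{enumerate}
\item (\cite[Proposition 1.1 and Sections 2, 3]{GTV}.) Let $1/2<s<1$, and let
$b>1/2$ be sufficiently close to $1/2$. For every $M$ there is $\delta>0$ such
that, for all data with $\|u_0\|_{H^s}+\|n_{+0}\|_{L^2}\le M$, system
\eqref{Z1} has a solution in $X^{s,b}[0,\delta]\times X^{0,b}_+[0,\delta]$,
which depends continuously on the data. On any time interval, solutions of this
class are determined by their data.
\item (\cite{AA,BC}, see also \cite{CS}.) If
$\hat u_0,\hat n_{+0}\in C_0^\infty(\R^2\setminus\{0\})$ and
$\|u_0\|_{L^2}<\|Q\|_{L^2}$, then \eqref{Z1} has a solution which lies in
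$C^0([0,\infty),H^k\times H^k)$ for all $k$. We call it a smooth solution.
\end{enumerate}
\end{prop}

Now let $J$ be a compact interval, let $n\in C^1(J,H^2)$ be any real function,
and consider the linear equation
\begin{equation}\label{lin}
S\phi=n\phi,\qquad S:=i\partial_t+\Delta .
\end{equation}
As $H^2$ is an algebra, Picard iteration gives for every $H^2$ datum a unique
solution $\phi\in C^0(J,H^2)\cap C^1(J,L^2)$, depending linearly and
continuously on the datum. Only such solutions will be considered. The norm
$\|\phi(t)\|_{L^2}$ is constant because $n$ is real. Moreover
\begin{equation}\label{id}
\frac d{dt}\Big(\|\nabla\phi\|_{L^2}^2+\int n|\phi|^2dx\Big)
=\int n_t|\phi|^2dx ,
\end{equation}
since the terms containing $\phi_t$ add up to
$2\operatorname{Re}\int(-\Delta\phi+n\phi)\bar\phi_t\,dx
=2\operatorname{Re}\int i|\phi_t|^2dx=0$.

To use Proposition \ref{known} for \eqref{lin} we need the usual transfer
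principle. For $\Phi\in X^{0,b}$, $b>1/2$, Fourier inversion in $t$ applied to
$e^{-it\Delta}\Phi(t)$ gives
\[
\Phi(t)=\int_\R e^{it\tau}e^{it\Delta}f^\tau\,d\tau ,
\qquad\text{and we set}\qquad
\|\Phi\|_*=\int_\R\|f^\tau\|_{L^2}\,d\tau .
\]
By Cauchy--Schwarz, $\|\Phi\|_*\lesssim\|\Phi\|_{X^{0,b}}$.

\begin{lem}\label{tr}
For $0<\epsilon<1$ and $L\le K$ we have
\begin{align}
\|\Phi_K\|_{L^2([0,1],L^\infty)}&\lesssim K^\epsilon\|\Phi_K\|_*,\label{t1}\\
\|\Phi_K\Psi_L\|_{L^2_{t,x}}
&\lesssim(L/K)^{1/2}\|\Phi_K\|_*\|\Psi_L\|_*,\label{t2}\\
\|\Phi\|_*^2&\lesssim\|\Phi\|_{L^2_{t,x}}\|S\Phi\|_{L^2_{t,x}}.\label{t3}
\end{align}
\end{lem}

\begin{proof}
Bernstein's inequality, H\"older's inequality in $t$ and \eqref{str} with
$r=2/\epsilon$ give
$\|e^{it\Delta}f_K\|_{L^2([0,1],L^\infty)}\lesssim K^\epsilon\|f_K\|_{L^2}$.
This and \eqref{bou} imply \eqref{t1} and \eqref{t2} by Minkowski's inequality.
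Estimate \eqref{t3} is Carlson's inequality. Indeed, $S$ multiplies $f^\tau$ by
$-\tau$, so Cauchy--Schwarz on $|\tau|\le\rho$ and on $|\tau|>\rho$ gives
$\|\Phi\|_*\lesssim\rho^{1/2}\|\Phi\|_{L^2_{t,x}}
+\rho^{-1/2}\|S\Phi\|_{L^2_{t,x}}$. Now optimize in $\rho$.
\end{proof}

\begin{lem}\label{bil}
Let $1/2<\sigma<1$ and $A\ge1$. For a solution $\phi$ of \eqref{lin} put
\[
[\phi]_J=\sup_{t\in J}\|\phi(t)\|_{L^2}^{1-\sigma}
\big(A\|\phi(t)\|_{L^2}+\|\nabla\phi(t)\|_{L^2}\big)^\sigma .
\]
If $|J|\le A^{-2}$ and $\|n(t)\|_{L^2}\le A$ on $J$, then any two solutions
satisfy
\[
\|\nabla(\phi\bar\psi)\|_{L^2(J\times\R^2)}\lesssim[\phi]_J[\psi]_J ,
\]
with a constant depending only on $\sigma$.
\end{lem}

\begin{proof}
Let $J$ start at $0$. Replace $n$ by $A^{-2}n(A^{-2}t,A^{-1}x)$ and $\phi$ by
$A^{-1}\phi(A^{-2}t,A^{-1}x)$, and rescale $\psi$ like $\phi$. The hypotheses
then hold with $A=1$. The left side of the claim is multiplied by $A^{-1}$ and
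the right side by $A^{-2\sigma}\le A^{-1}$. So we may assume $A=1$ and
$J\subset[0,1]$, and also $\|\phi\|_{L^2}=\|\psi\|_{L^2}=1$. With
\[
\lambda=1+\sup_J\|\nabla\phi\|_{L^2},\qquad\mu=1+\sup_J\|\nabla\psi\|_{L^2},
\]
the bound to be proved is $(\lambda\mu)^\sigma$. Fix $0<\epsilon<\sigma-1/2$.

Continue $\phi$ and $\psi$ beyond both ends of $J$ as free solutions. This
preserves their $L^2$ and $H^1$ bounds. Put $\Phi=\chi\phi$ and
$\Psi=\chi\psi$, where $\chi\in C_0^\infty(\R_t)$ is fixed and equals $1$ on
$[0,1]$. Then $\|\Phi_K\|_{L^2_{t,x}}\lesssim\min(1,\lambda/K)$ and
$S\Phi=i\chi'\phi+1_Jn\phi$. By \eqref{t1} and \eqref{t3}, the finite number
$\beta=\|S\Phi\|_{L^2_{t,x}}$ satisfies
\[
\beta\lesssim1+\|\phi\|_{L^2(J,L^\infty)}
\lesssim1+\sum_KK^\epsilon\min(1,\lambda/K)^{1/2}\beta^{1/2}
\lesssim1+\lambda^\epsilon\beta^{1/2}.
\]
Hence $\beta\lesssim\lambda^{2\epsilon}$. Using \eqref{t3} again, and
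Cauchy--Schwarz in $K$, we get
\begin{equation}\label{half}
\sum_KK\|\Phi_K\|_*^2
\lesssim\sum_KK\|\Phi_K\|_{L^2_{t,x}}\|S\Phi_K\|_{L^2_{t,x}}
\lesssim\lambda\beta\lesssim\lambda^{1+2\epsilon}.
\end{equation}
The same holds for $\Psi$ and $\mu$. In particular
$L\|\Psi_L\|_*^2\lesssim\mu^{1+2\epsilon}$ for every $L$.

In $\phi\bar\psi=\sum_{K,L}\phi_K\overline{\psi_L}$ we treat the terms with
$K\ge L$; for the others the roles of $\phi$ and $\psi$ are exchanged. The
Fourier support of $\phi_K\overline{\psi_L}$ lies in $|\xi|\le2K$, and also in
$|\xi|\ge K/4$ when $K\ge4L$. For fixed $L$ these supports have bounded overlap,
so that
\[
\Big\|\nabla\sum_{K\ge L}\phi_K\overline{\psi_L}\Big\|_{L^2(J\times\R^2)}^2
\lesssim\sum_{K\ge L}K^2\|\phi_K\psi_L\|_{L^2(J\times\R^2)}^2=:B_L^2 .
\]
We estimate $B_L$ once by \eqref{t2}, and once by H\"older's inequality and
\eqref{t1}. In view of \eqref{half} this gives
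\begin{align*}
B_L^2&\lesssim L\|\Psi_L\|_*^2\sum_KK\|\Phi_K\|_*^2
\lesssim(\lambda\mu)^{1+2\epsilon},\\
B_L^2&\lesssim\lambda^2\|\psi_L\|_{L^2(J,L^\infty)}^2
\lesssim\lambda^2L^{2\epsilon-1}\mu^{1+2\epsilon}
=(\lambda\mu)^{1+2\epsilon}(\lambda/L)^{1-2\epsilon}.
\end{align*}
Take the first bound for $L\le\lambda$ and the second for $L>\lambda$. Then
$\sum_LB_L\lesssim(\lambda\mu)^{1/2+\epsilon}\log(2\lambda)
\lesssim(\lambda\mu)^\sigma$.
\end{proof}

\section{Estimates for the modified energy}

Throughout this section $1/2<\sigma<s<1$, and $(u,n_+)$ is a smooth solution of
\eqref{Z1} with
\begin{equation}\label{data}
\|u_0\|_{H^s}+\|n_{+0}\|_{L^2}\le R,\qquad
\|u_0\|_{L^2}\le\kappa\|Q\|_{L^2},
\end{equation}
where $R\ge1$ and $\kappa<1$. The potential in \eqref{lin} is from now on
$n=\operatorname{Re}n_+$.

\begin{defn}
Given $N$, let $v$ be the solution of \eqref{lin} with $v(0)=P_{\le N}u_0$. For
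$K>N$ let $z^K$ be the solution of \eqref{lin} with $z^K(0)=P_Ku_0$. The
modified energy is
\[
E(t)=H(v(t),n_+(t)).
\]
\end{defn}

Since $u$ itself solves \eqref{lin}, we have
\begin{equation}\label{split}
u=v+\sum_{K>N}z^K\qquad\text{in }C^0([0,T],H^2)
\end{equation}
for every $T$. Each piece conserves its own mass. In particular \eqref{coer}
applies to $f=v(t)$ at all times.

In the next two propositions we assume that $T>0$ and $A\ge1$ satisfy
\begin{equation}\label{hyp}
\|n_+(t)\|_{L^2}\le A,\quad\|\nabla v(t)\|_{L^2}\le A\quad(0\le t\le T),
\qquad(1+T)A^2\le N^{2-2\sigma}.
\end{equation}
The implicit constants do not depend on $T$, $A$, $N$ or $K$.

\begin{prop}[High frequency pieces]\label{high}
For $0\le t\le T$ and $K>N$,
\[
\|z^K(t)\|_{H^1}\lesssim K\|P_Ku_0\|_{L^2}
\qquad\text{and}\qquad
\|u(t)-v(t)\|_{H^s}\lesssim\|u_0\|_{H^s}.
\]
\end{prop}

\begin{prop}[Energy increment]\label{incr}
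For $0\le t\le T$,
\[
|E(t)-E(0)|\lesssim(1+T)A^{2+\sigma}N^{\sigma-s}.
\]
\end{prop}

Both rest on the following consequence of Lemma \ref{bil}. Write
$[\phi]=[\phi]_{[0,T]}$. Then any two solutions of \eqref{lin} satisfy
\begin{equation}\label{key}
\int_0^T\Big|\int n_t\,\phi\bar\psi\,dx\Big|\,dt
\lesssim(1+T)A^2\,[\phi][\psi].
\end{equation}
Indeed, $\|\Lambda^{-1}n_t\|_{L^2}\le A$, so the inner integral is at most
$A\|\nabla(\phi\bar\psi)\|_{L^2_x}$ in modulus. An interval $J\subset[0,T]$ with
$|J|\le A^{-2}$ therefore contributes at most
$A|J|^{1/2}\|\nabla(\phi\bar\psi)\|_{L^2(J\times\R^2)}\lesssim[\phi][\psi]$, and
at most $1+TA^2$ such intervals are needed to cover $[0,T]$.

\begin{proof}[Proof of Proposition \ref{high}]
If $P_Ku_0=0$, then $z^K=0$. Otherwise put $\phi=z^K/\|P_Ku_0\|_{L^2}$ and
$\lambda=A+\sup_{[0,T]}\|\nabla\phi\|_{L^2}$. Then $[\phi]=\lambda^\sigma$ and
$\|\nabla\phi(0)\|_{L^2}\le K$, and $|\int n|\phi|^2dx|\lesssim A\lambda$ by
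\eqref{GN}. Integrate \eqref{id} and use \eqref{key}. Since \eqref{hyp} implies
$A\le N<K$, we obtain
\[
\lambda^2\lesssim K^2+A\lambda+(1+T)A^2\lambda^{2\sigma}
\le K^2+K\lambda+K^{2-2\sigma}\lambda^{2\sigma}.
\]
As $2\sigma<2$, this forces $\lambda\lesssim K$, which is the first claim.

Now let $c_K=K^s\|P_Ku_0\|_{L^2}$. The conserved $L^2$ norm of $z^K$ and the
$H^1$ bound just proved give
\[
L^s\|P_L(u-v)(t)\|_{L^2}
\lesssim\sum_{K>N}\min\big((L/K)^s,(K/L)^{1-s}\big)\,c_K .
\]
By Young's inequality for sequences, the $\ell^2_L$ norm of the right side is
$\lesssim\|c_K\|_{\ell^2}\lesssim\|u_0\|_{H^s}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{incr}]
The wave equation says that $\Lambda^{-1}n_{tt}=-\Lambda(n+|u|^2)$. Hence
\[
\frac d{dt}\,\frac12\|n_+\|_{L^2}^2
=\int nn_t\,dx-\int n_t(n+|u|^2)\,dx=-\int n_t|u|^2dx .
\]
Adding \eqref{id} for $\phi=v$ and inserting \eqref{split}, we find
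\[
\frac{dE}{dt}=\int n_t\big(|v|^2-|u|^2\big)dx
=-2\operatorname{Re}\sum_{K>N}\int n_t\,z^K\bar v\,dx
-\sum_{K,L>N}\int n_t\,z^K\overline{z^L}\,dx .
\]
By \eqref{hyp} we have $[v]\lesssim A^\sigma$. Proposition \ref{high} and
$A\le K$ give $[z^K]\lesssim K^\sigma\|P_Ku_0\|_{L^2}\lesssim K^{\sigma-s}$, so
$\sum_{K>N}[z^K]\lesssim N^{\sigma-s}$. Now \eqref{key} yields
\[
|E(t)-E(0)|\lesssim(1+T)A^2\big(A^\sigma N^{\sigma-s}+N^{2(\sigma-s)}\big),
\]
and the first term in the bracket is the larger one.
\end{proof}

\section{Proof of Theorem \ref{main}}

\begin{proof}
Since $s>2/3$, we can fix $\sigma>1/2$ so close to $1/2$ that
\[
\gamma:=s-\sigma-\sigma(1-s)>0 .
\]
Then $0<\gamma<s-\sigma$, and $\gamma\to\frac32s-1$ as $\sigma\to\frac12$.
Let $T>0$.

\medskip\noindent
\emph{Step 1: the bound for smooth solutions.}
Consider a smooth solution whose data satisfy \eqref{data}. Let $N$ be the
least dyadic number with $N^\gamma\ge C_0(1+T)$, where
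$C_0=C_0(s,\sigma,R,\kappa)$ is large. Put
\[
E_0=2R^2N^{2(1-s)},\qquad A^2=\frac{4E_0}{1-\kappa},
\]
so that $1\le A\lesssim N^{1-s}$. By \eqref{coer} we have $E(0)\le E_0$. Let
$T'\in(0,T]$ be maximal such that $E\le2E_0$ on $[0,T']$.

On $[0,T']$, \eqref{coer} gives $\|n_+\|_{L^2}\le A$ and
$\|\nabla v\|_{L^2}\le A$. Moreover
\[
(1+T)A^2\lesssim C_0^{-1}N^{\gamma+2-2s}\le C_0^{-1}N^{2-2\sigma}.
\]
Thus \eqref{hyp} holds with $T'$ in place of $T$ if $C_0$ is large, and
Proposition \ref{incr} shows that
\[
|E(T')-E(0)|\lesssim(1+T)N^{\sigma(1-s)+\sigma-s}E_0
=(1+T)N^{-\gamma}E_0\le C_0^{-1}E_0 .
\]
The implicit constants in these two lines are independent of $C_0$. For large
$C_0$ we get $E(T')\le\frac32E_0$, and therefore $T'=T$ by continuity of $E$.
Proposition \ref{high} now gives, for $0\le t\le T$,
\begin{equation}\label{apriori}
\|u(t)\|_{H^s}+\|n_+(t)\|_{L^2}
\le\|v(t)\|_{H^1}+\|u(t)-v(t)\|_{H^s}+A
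\lesssim N^{1-s}\lesssim(1+T)^{\frac{1-s}\gamma}.
\end{equation}
The constant depends only on $s,\sigma,R,\kappa$.

\medskip\noindent
\emph{Step 2: existence.}
Approximate the given data $(u_0,n_{+0})$ in $H^s\times L^2$ by data as in
Proposition \ref{loc}(2) which satisfy \eqref{data} with common $R$ and
$\kappa$. By \eqref{apriori}, the corresponding smooth solutions are bounded in
$C^0([0,T],H^s\times L^2)$ by a common number $M$. They belong to
$X^{s,b}\times X^{0,b}_+$ on bounded intervals, so they agree with the local
solutions of Proposition \ref{loc}(1). Let $\delta$ be the time which that
proposition assigns to $M$.

By continuous dependence the smooth solutions converge in
$X^{s,b}\times X^{0,b}_+$ on $[0,\delta]$ to a solution. In particular their
values at time $\delta/2$ converge in $H^s\times L^2$, and we can restart there.
Inductively they converge on every interval $[j\delta/2,j\delta/2+\delta]$ with
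$j\delta/2\le T$. By a partition of unity in $t$, the limit is a solution of
\eqref{Z1} in $X^{s,b}[0,T]\times X^{0,b}_+[0,T]$. It is continuous with values
in $H^s\times L^2$ and inherits \eqref{apriori}. As $\sigma$ may be arbitrarily
close to $1/2$, this is \eqref{growth}. Finally
$\overline{n_+}\in X^{0,b}_-[0,T]$, so $n=\operatorname{Re}n_+$ and
$\Lambda^{-1}n_t=\operatorname{Im}n_+$ lie in $\tilde X^{0,b}[0,T]$.

\medskip\noindent
\emph{Step 3: uniqueness.}
Take any solution in the class \eqref{class}, and let $U\in X^{s,b}$ extend
$u$. Then $\|U_K\|_*\lesssim K^{-s}\|U\|_{X^{s,b}}$, and \eqref{t2} gives
\[
\|\Lambda|U|^2\|_{L^2_{t,x}}
\lesssim\sum_{L\le K}(KL)^{\frac12-s}\|U\|_{X^{s,b}}^2<\infty .
\]
By \eqref{Z1} it follows that $e^{it\Lambda}n_+\in H^1([0,T],L^2)$, and so
$n_+\in X^{0,1}_+[0,T]\subset X^{0,b}_+[0,T]$. The solution thus lies in the
uniqueness class of Proposition \ref{loc}(1).
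\end{proof}

\end{document}
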